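\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{On Centralizers and the $\tau$ Invariant of Free Araki-Woods Factors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shlyakhtenko's theorem that two non-isomorphic free Araki-Woods factors can have the same $\tau$ invariant. The proof averages the Toeplitz algebra over a relative modular group. It does not use free entropy, the continuous core, or deformations. It covers Shlyakhtenko's original pair of factors, and also gives a continuum of pairwise non-isomorphic examples with a common $\tau$ invariant and no almost-periodic weights.
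\end{abstract}


\maketitle

\section{Introduction.}

An orthogonal representation of $\R$ gives rise to a free Araki-Woods factor \cite{sh:quasifree}. For almost-periodic representations, these factors are classified by Connes' Sd invariant. In general one has Connes' $\tau$ invariant \cite{connes:full}, computed for these factors in \cite{sh:semicirc,vaes}. Shlyakhtenko \cite{sh:full} proved that $\tau$ is not complete, by exhibiting two non-isomorphic free Araki-Woods factors on which it agrees. He also found a continuum of isomorphism classes without almost-periodic weights. To separate his two factors, he determined the structure of a continuous core and applied Voiculescu's free entropy estimates to it.

Several other proofs are now available. A short one \cite{sh:mult} combines Ozawa's solidity theorem \cite{ozawa} with the identification of a core as $L(\mathbb{F}_\infty)\otimes B(\ell^2)$. Houdayer \cite{houdayer} obtained solidity of cores by deformation/rigidity. Houdayer, Shlyakhtenko and Vaes \cite{hsv} showed that a state with non-injective centralizer has a corner conjugate to a corner of the free quasi-free state, and deduced a continuum of examples with the same $\tau$. Isono \cite{isono} recently extended this to $q$-Araki-Woods factors. The last two papers use a malleable deformation of the core and Popa's intertwining theory.

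Our proof takes place on the Fock space itself. A left creation operator commutes with the standard generators of the commutant $M'$ up to operators of rank one. Averaging over the relative modular group of a second state $\psi$ removes these errors, unless that group has an eigenvector. In the first case the average maps the nuclear Toeplitz algebra into the centralizer of $\psi$, and this forces the centralizer to be injective. In the second case the eigenvector carries the spectrum of the given representation into that of $\Delta_\psi$. The existence of two non-isomorphic factors with the same $\tau$ needs only Proposition \ref{prop:tau} and Theorem \ref{thm:average}. The rest of the paper serves to treat the original pair and the continuum.

The use of states with non-injective centralizer, and the dichotomy just described, come from \cite{hsv} (see also \cite[\S3]{vv}). Removing compact commutators by averaging is the idea of Ozawa's proof of solidity \cite{ozawa}. The Toeplitz algebra was used in \cite[Appendix C]{hi} to verify a strong form of his condition (AO), and passing to a bidual to recover normality is familiar from the theory of biexactness \cite{dp}. Our contribution is to apply the averaging directly to the relative modular group, which makes the core and its structure theory unnecessary.

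We do not reprove the computation in \cite{sh:full} of the invariant $\mathcal{S}(M)$, which concerns all states, or the remark there that the two cores are non-isomorphic. Neither is needed for the non-isomorphism theorems, and no result of \cite{sh:full} is used below.

\section{Some measures and algebras associated to representations of $\R$.}

In this section we fix conventions and describe the examples. Hilbert spaces are separable, and inner products are linear in the second variable. Measures are finite Borel measures on $\R$, and $\mu^{*0}=\delta_0$.

\subsection{Spectral measures.}\label{sect:spectral}

The spectral measure of a strongly continuous unitary group $V_t=e^{itL}$ is that of $L$, considered up to equivalence. We use three standard facts.
\begin{enumerate}
\item A bounded operator intertwining two such groups intertwines their spectral projections.
\item The spectral measure of a tensor product is the convolution of the spectral measures. In particular, if one factor has no eigenvectors, neither does the product.
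\item (Wiener's theorem.) If $V$ has no eigenvectors, then for all vectors $\alpha,\beta$,
\[
\lim_{n\to\infty}\frac1n\int_0^n|\langle\alpha,V_t\beta\rangle|\,dt=0 .
\]
\end{enumerate}
For a symmetric measure $\mu$, put $\hat\mu(t)=\int e^{itx}\,d\mu(x)$. We say that \emph{$\tau(\mu)$ is the usual topology} if $\hat\mu(t_n)\to\hat\mu(0)$ implies $t_n\to0$. This holds for the standard Gaussian measure $\gamma$, and hence for $\gamma+\rho$ whenever $\rho$ is symmetric. We use $\gamma$ as a finite representative of the Lebesgue measure class.

\subsection{Examples of singular measures.}

Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent uniform random signs, and let $\kappa$ be the law of $\sum_{k\ge1}\varepsilon_k3^{-k}$. This is the singular measure used in \cite{sh:full}, where the example is credited to Haagerup.

\begin{lem}\label{lem:cantor}
The measure $\kappa$ is non-atomic, and $\tau(\kappa)$ is the usual topology. There is a Borel set $X=X+\Z$ with $\gamma(X)=1$ and $\kappa^{*n}(X)=0$ for all $n\ge0$.
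\end{lem}

\begin{proof}
Different sign sequences have different sums, so $\kappa$ has no atoms. We have $\hat\kappa(t)=\prod_{k\ge1}\cos(3^{-k}t)$. If $|t|\ge\pi/2$, some $3^{-k}|t|$ lies in $[\pi/6,\pi/2]$, so $|\hat\kappa(t)|\le\sqrt3/2$. If $|t|\le\pi/2$, then $|\hat\kappa(t)|\le\cos(t/3)$. Thus $\tau(\kappa)$ is the usual topology.

Let $X$ be the set of $x$ for which the Ces\`aro averages of $(e^{2\pi i3^jx})_{j\ge0}$ tend to $0$. Then $X=X+\Z$, and $\gamma(X)=1$ by the ergodic theorem for $x\mapsto3x$ mod $1$. The measure $\kappa^{*n}$ is the law of $Y=\sum_km_k3^{-k}$, with $m_k$ independent and identically distributed bounded integers, and
\[
e^{2\pi i3^jY}=\exp\Big(2\pi i\sum_{k\ge1}m_{j+k}3^{-k}\Big).
\]
By the ergodic theorem for the Bernoulli shift, the averages of this sequence tend almost surely to $\hat\kappa(2\pi)^n\ne0$. Hence $\kappa^{*n}(X)=0$.
\end{proof}

The next family is an explicit variant of \cite[Example 5.4]{hsv}.

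\begin{lem}\label{lem:family}
There are non-atomic symmetric measures $\mu_r$ and Borel sets $X_r=X_r+\Z$, $r\in\R$, such that $\tau(\mu_r)$ is the usual topology, $\mu_r(X_r)>0$, and $\mu_s^{*n}(X_r)=0$ for all $s<r$ and $n\ge0$.
\end{lem}

\begin{proof}
A bounded sequence of integers $d_k$ with $\sum_{k\ge1}d_k/k!\in\Z$ is eventually zero. Indeed, the integers $R_n=n!\sum_{k>n}d_k/k!$ tend to $0$, and $d_{n+1}=(n+1)R_n-R_{n+1}$.

Enumerate the rationals as $q_1,q_2,\ldots$ and put $I_r=\{k:q_k<r\}$. Let $\rho_r$ be the law of $\sum_{k\in I_r}\varepsilon_k/k!$, and let $K_r$ be the compact set of all such sums. By the first paragraph each sum arises from at most countably many choices of signs, so $\rho_r$ is non-atomic. The set $K_r$ is Lebesgue null, since it is covered by $2^n$ intervals of length $4/(n+1)!$ for every $n$. Put $\mu_r=\gamma+\rho_r$ and $X_r=K_r+\Z$.

Let $s<r$. The measure $\mu_s^{*n}-\rho_s^{*n}$ is absolutely continuous, so it vanishes on $X_r$. The measure $\rho_s^{*n}$ is carried by the numbers $\sum_{k\in I_s}m_k/k!$ with integers $|m_k|\le n$. Since $I_r\setminus I_s$ is infinite, the first paragraph shows that none of these numbers lies in $X_r$.
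\end{proof}

\subsection{Operators on the Fock space.}

Let $U_t=A^{it}$ be a strongly continuous orthogonal representation of $\R$, extended to the complexified Hilbert space $H$, and let $J$ be complex conjugation. Write $H=H_a\oplus H_c$, where $H_a$ is the closed span of the eigenvectors of $U$. \emph{We assume throughout that $H_c\ne0$.}

Let $H(R)$ be the spectral subspace of $\log A$ for $[-R,R]$, and let $H_0=\bigcup_RH(R)$. The antilinear operators $S=JA^{1/2}$ and $F=JA^{-1/2}$ commute with $U_t$. They preserve $H(R)$ and $H(R)\cap H_c$, and have norm at most $e^{R/2}$ there.

On the full Fock space $\mathcal{F}(H)=\C\Omega\oplus\bigoplus_{n\ge1}H^{\otimes n}$, let $\ell(\xi)$ and $r(\xi)$ be the left and right creation operators, and let $P$ be the projection onto $\C\Omega$. For $\xi\in H_0$ put
\[
W(\xi)=\ell(\xi)+\ell(S\xi)^*,\qquad W'(\xi)=r(\xi)+r(F\xi)^* .
\]
Both depend linearly on $\xi$ and send $\Omega$ to $\xi$. The free Araki-Woods algebra is $M=W(H_0)''$, and the free quasi-free state is $\phi(x)=\langle\Omega,x\Omega\rangle$. We recall its modular theory from \cite{sh:quasifree}. The vector $\Omega$ is cyclic and separating, and
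\begin{equation}\label{eq:modular}
M'=W'(H_0)'',\qquad \Delta_\phi^{it}=1\oplus\bigoplus_{n\ge1}U_t^{\otimes n}.
\end{equation}
Thus $\Ad\Delta_\phi^{it}$ sends $W(\xi)$ to $W(U_t\xi)$ and $W'(\xi)$ to $W'(U_t\xi)$. We write $\sigma_t=\sigma_t^\phi$.

On elementary tensors one checks that $[\ell(\xi),r(\eta)]=0$ and $[\ell(\xi)^*,r(\eta)]=\langle\xi,\eta\rangle P$. Consequently
\begin{equation}\label{eq:comm}
[\ell(\xi)^*,W'(\eta)]=\langle\xi,\eta\rangle P,\qquad
[\ell(\xi),W'(\eta)]=-\langle F\eta,\xi\rangle P .
\end{equation}

For a nonzero non-atomic symmetric measure $\mu$, let $\Gamma(\mu)$ be the algebra obtained from $H=L^2(\R,\mu)$, with $(U_t\xi)(x)=e^{itx}\xi(x)$ and $(J\xi)(x)=\overline{\xi(-x)}$. For $a\in\{0,1\}$, let $\Gamma_a(\mu)$ be the algebra obtained by adding to this representation the rotation of $\R^2$ through the angle $at$. The enlarged representation has spectral measure $\mu+\delta_a+\delta_{-a}$, and $H_c=L^2(\R,\mu)$. The two factors of \cite{sh:full} are $\Gamma_1(\gamma)$ and $\Gamma_1(\kappa)$.

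\section{Fullness and the $\tau$ invariant.}

Give $\Aut(M)$ the $u$-topology. A factor $M$ is full if $\Inn(M)$ is closed. In that case $\tau(M)$ is the weakest topology on $\R$ for which $t\mapsto[\sigma_t]\in\Out(M)$ is continuous; this map does not depend on the state or weight \cite{connes,connes:full}. Since our algebras have separable predual, $t_n\to0$ in $\tau(M)$ iff $\Ad w_n^*\circ\sigma_{t_n}\to\id$ for some unitaries $w_n\in M$.

The following computation is known \cite{sh:semicirc,vaes}. We include a Fock space version of the usual spectral gap argument.

\begin{prop}\label{prop:tau}
$M$ is a full factor, and $t_n\to0$ in $\tau(M)$ iff $U_{t_n}\to1$ strongly.
\end{prop}

\begin{proof}
Suppose that $\Ad w_n^*\circ\sigma_{t_n}\to\id$. Then $w_n^*\sigma_{t_n}(x)w_n\to x$ strongly, so $(\sigma_{t_n}(x)w_n-w_nx)\Omega\to0$ for $x\in M$. Take $x=W(\xi)$ and note that $w_nW(\xi)\Omega=W'(\xi)w_n\Omega$. This gives
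\begin{equation}\label{eq:D}
D_n(\xi)\,w_n\Omega\to0,\qquad\text{where }D_n(\xi)=W(U_{t_n}\xi)-W'(\xi).
\end{equation}

As $H_c\ne0$, some $H(R)$ is infinite-dimensional. Fix $N>9e^R$ and orthonormal vectors $e_1,\ldots,e_N\in H(R)$, and write $f_j=U_{t_n}e_j$. Then
\[
\sum_{j=1}^N\ell(f_j)^*D_n(e_j)=N-\Big(\sum_j\langle f_j,e_j\rangle\Big)P+B_n,
\]
where
\[
B_n=\Big(\sum_j\ell(Sf_j)\ell(f_j)\Big)^*-\Big(\sum_jr(Fe_j)\ell(f_j)\Big)^*-\sum_jr(e_j)\ell(f_j)^* .
\]
In each of these three sums, the terms have mutually orthogonal ranges and norm at most $e^{R/2}$. So $\|B_n\|\le3e^{R/2}\sqrt N<N$, and clearly $B_nP=0$. Apply the operator above to $w_n\Omega$, and then apply $1-P$. By \eqref{eq:D},
\[
(N-3e^{R/2}\sqrt N)\,\|(1-P)w_n\Omega\|\to0 .
\]
Hence $w_n\Omega-\phi(w_n)\Omega\to0$ and $|\phi(w_n)|\to1$.

Taking $t_n=0$, we see that $\Ad w_n^*\to\id$ only if $w_n\to1$ strongly modulo scalars. Thus $M$ is a factor, and $\Inn(M)$ is homeomorphic to $U(M)/\mathbb{T}$. Being a Polish subgroup of $\Aut(M)$, it is closed.

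For general $t_n$, the operators $D_n(\xi)$ are bounded uniformly in $n$, so \eqref{eq:D} now gives $U_{t_n}\xi-\xi=D_n(\xi)\Omega\to0$ for all $\xi\in H_0$. Hence $U_{t_n}\to1$ strongly. The converse follows from \eqref{eq:modular}.
\end{proof}

\begin{cor}\label{cor:tau}
If $\tau(\mu)$ is the usual topology, then $\Gamma(\mu)$, $\Gamma_0(\mu)$ and $\Gamma_1(\mu)$ are full factors of type III, their $\tau$ invariant is the usual topology, and they have no almost-periodic weights.
\end{cor}

\begin{proof}
If $U_{t_n}\to1$, then $\hat\mu(t_n)\to\hat\mu(0)$, so $t_n\to0$. This determines $\tau$. It also shows that $\sigma_t$ is outer for $t\ne0$, so the type is III. For an almost-periodic weight $\psi$, the operator $\Delta_\psi$ is diagonalizable, so $\Delta_\psi^{it_n}\to1$ strongly along some sequence $t_n\to\infty$. That sequence would tend to $0$ in $\tau$, which is impossible.
\end{proof}

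\section{The Toeplitz algebra, modular averages and centralizers.}

Let $\psi$ be a faithful normal state on $M$, with centralizer $M^\psi$. By Connes' cocycle theorem \cite{connes}, there is a strongly continuous family of unitaries $u_t\in M$ with $u_{s+t}=u_s\sigma_s(u_t)$ and $\sigma_t^\psi=\Ad u_t\circ\sigma_t$. The relative modular group
\[
V_t=u_t\Delta_\phi^{it}
\]
is therefore a strongly continuous unitary group on $\mathcal{F}(H)$. Since $u_t$ commutes with $M'$,
\begin{equation}\label{eq:V}
V_txV_t^*=\sigma_t^\psi(x)\quad(x\in M),\qquad
V_tW'(\eta)V_t^*=W'(U_t\eta)\quad(\eta\in H_0).
\end{equation}

\subsection{Groups without eigenvectors.}

Let $\mathcal{T}=C^*(\ell(\xi):\xi\in H)$ be the Toeplitz algebra. It is generated by a sequence of isometries with orthogonal ranges, so it is the Cuntz algebra $\mathcal{O}_\infty$, which is nuclear \cite{cuntz}. The bidual of a nuclear $C^*$-algebra is injective \cite{el}. Thus $\mathcal{T}^{**}$ is injective.

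\begin{thm}\label{thm:average}
If at least one of the groups $U$ and $V$ has no eigenvectors, then $M^\psi$ is injective.
\end{thm}

\begin{proof}
Fix a free ultrafilter $\omega$ on $\mathbb{N}$, and define a unital completely positive map on $B(\mathcal{F}(H))$ by the weak limit
\[
E(T)=\lim_{n\to\omega}\frac1n\int_0^nV_t^*TV_t\,dt .
\]
Its range commutes with every $V_s$. By \eqref{eq:V}, $E|_M$ is the $\psi$-preserving conditional expectation onto $M^\psi$. In particular $E|_M$ is normal.

We claim that $E(\mathcal{T})\subset M^\psi$. It suffices to consider $T=T_1\cdots T_m$, where each $T_j$ is a creation operator or the adjoint of one. Let $\eta\in H_0$. By \eqref{eq:V}, \eqref{eq:comm} and the Leibniz rule,
\begin{align*}
[V_t^*TV_t,W'(\eta)]&=V_t^*\,[T,W'(U_t\eta)]\,V_t\\
&=\sum_{j=1}^mc_j(t)\,V_t^*\,T_1\cdots T_{j-1}\,P\,T_{j+1}\cdots T_m\,V_t ,
\end{align*}
where each $c_j$ is a matrix coefficient of $U$ or the conjugate of one. Since $P$ has rank one, a matrix coefficient of the $j$-th term has the form
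\[
c_j(t)\,\langle V_t\alpha,\alpha_j\rangle\,\langle\beta_j,V_t\beta\rangle ,
\]
with vectors independent of $t$. All three factors are bounded. By Wiener's theorem, the absolute value of at least one of them has mean zero. Hence $[E(T),W'(\eta)]=0$, and $E(T)\in M$ by \eqref{eq:modular}. As $E(T)$ commutes with $V$, the claim follows.

Extend $E|_{\mathcal{T}}$ to a normal unital completely positive map $\tilde E:\mathcal{T}^{**}\to M^\psi$. Let $\mathcal{A}\subset\mathcal{T}$ be the unital $C^*$-algebra generated by $W(H_0)$, and let $\pi:\mathcal{A}^{**}\to M$ be the normal surjection extending the inclusion $\mathcal{A}\subset M$. On $\mathcal{A}^{**}\subset\mathcal{T}^{**}$ we have $\tilde E=E\circ\pi$, because both maps are normal and they agree on $\mathcal{A}$.

For a suitable central projection $z\in\mathcal{A}^{**}$, the map $\pi$ restricts to an isomorphism $z\mathcal{A}^{**}\to M$. Call its inverse $\iota$. Then $\tilde E(\iota(x))=E(x)=x$ for $x\in M^\psi$. So $\iota\circ\tilde E$ is a conditional expectation of the injective algebra $z\mathcal{T}^{**}z$ onto $\iota(M^\psi)\cong M^\psi$. Therefore $M^\psi$ is injective.
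\end{proof}

\subsection{Consequences for spectral measures.}

\begin{thm}\label{thm:spectrum}
If $M^\psi$ is not injective, then the spectral measure of $U|_{H_c}$ is absolutely continuous with respect to that of $\log\Delta_\psi$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:average}, there is a nonzero eigenspace $\{\zeta:V_t\zeta=e^{i\theta t}\zeta\text{ for all }t\}$. Choose $x\in M$ such that $x\Omega$ is not orthogonal to it, and let $v\in M$ be a weak cluster point of the averages
\[
\frac1n\int_0^ne^{-i\theta t}u_t\sigma_t(x)\,dt .
\]
Since $u_t\sigma_t(x)\Omega=V_tx\Omega$, the mean ergodic theorem shows that $v\Omega$ is the projection of $x\Omega$ onto the eigenspace. Thus $v\ne0$, and $u_t\sigma_t(v)=e^{i\theta t}v$ because $\Omega$ is separating. It follows that $b=v^*v$ is a nonzero positive element of $M^\phi$, and that
\begin{equation}\label{eq:v}
\sigma_t^\psi(vW(\eta)v^*)=vW(U_t\eta)v^*\qquad(\eta\in H_0).
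\end{equation}

Let $X\subset[-R,R]$ be a null set for the spectral measure of $\log\Delta_\psi$, and let $\eta\in H_c$ lie in the spectral subspace of $\log A$ for $X$. We must show that $\eta=0$. The map $\xi\mapsto vW(\xi)v^*$ from $H(R)$ to $L^2(M,\psi)$ is bounded and linear, and by \eqref{eq:v} it intertwines $U_t$ with $\Delta_\psi^{it}$. By \S\ref{sect:spectral}(1) it kills $\eta$. Hence $bW(\eta)b=0$.

The vector $b\Omega$ is fixed by $\Delta_\phi^{it}$, so it lies in $\mathcal{F}(H_a)$ by \S\ref{sect:spectral}(2). Since $\eta$, $S\eta$ and $F\eta$ are orthogonal to $H_a$, we obtain
\[
W(\eta)b\Omega=\eta\otimes b\Omega,\qquad bW(\eta)\Omega=W'(\eta)b\Omega=b\Omega\otimes\eta ,
\]
and only the vacuum component $\phi(b)\Omega$ of $b\Omega$ contributes to the inner product of these two vectors. Therefore
\[
0=\phi\big(W(\eta)^*bW(\eta)b\big)=\langle b\Omega\otimes\eta,\eta\otimes b\Omega\rangle=\phi(b)^2\|\eta\|^2 .
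\]
As $\phi(b)>0$, we conclude that $\eta=0$.
\end{proof}

\section{Applications to non-isomorphism.}

\begin{lem}\label{lem:noninj}
For $a\in\{0,1\}$, the free quasi-free state on $\Gamma_a(\mu)$ has non-injective centralizer.
\end{lem}

\begin{proof}
If $a=0$, an orthonormal basis of $\R^2$ gives two free semicircular elements of the centralizer, and these generate $L(\mathbb{F}_2)$ \cite{vdn}. If $a=1$, the centralizer contains that of the free Araki-Woods factor of a nontrivial rotation group of $\R^2$, which is $L(\mathbb{F}_\infty)$ \cite{sh:quasifree}. Free group factors are not injective, whereas von Neumann subalgebras of a finite injective algebra are injective.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\mu$ and $\nu$ be nonzero non-atomic symmetric measures. Suppose that a Borel set $X=X+\Z$ satisfies $\mu(X)>0$ and $\nu^{*n}(X)=0$ for all $n\ge0$. Then $\Gamma_a(\mu)\not\cong\Gamma_a(\nu)$ for $a\in\{0,1\}$.
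\end{prop}

\begin{proof}
An isomorphism would carry the free quasi-free state of $\Gamma_a(\nu)$ to a state $\psi$ on $\Gamma_a(\mu)$, whose centralizer is not injective by Lemma \ref{lem:noninj}. Every measure $(\nu+\delta_a+\delta_{-a})^{*n}$ is a sum of integer translates of convolution powers of $\nu$, and so vanishes on $X$. By \eqref{eq:modular}, $X$ is then null for the spectral measure of $\log\Delta_\psi$. Theorem \ref{thm:spectrum} gives $\mu(X)=0$, a contradiction.
\end{proof}

\begin{thm}
The free Araki-Woods factors $\Gamma_0(\mu_r)$, $r\in\R$, are pairwise non-isomorphic. They all have the same $\tau$ invariant, and none of them has an almost-periodic weight.
\end{thm}

\begin{proof}
For $s<r$, apply Proposition \ref{prop:criterion} to the measures $\mu_r,\mu_s$ and the set $X_r$ of Lemma \ref{lem:family}. The other assertions follow from Corollary \ref{cor:tau}.
\end{proof}

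\begin{thm}
The $\tau$ invariant does not determine a free Araki-Woods factor up to isomorphism. More precisely,
\[
\Gamma(\gamma)\not\cong\Gamma_0(\gamma)\qquad\text{and}\qquad\Gamma_1(\gamma)\not\cong\Gamma_1(\kappa),
\]
although all four are full type III factors whose $\tau$ invariant is the usual topology on $\R$.
\end{thm}

\begin{proof}
Fullness, the type and $\tau$ are given by Corollary \ref{cor:tau}, together with Lemma \ref{lem:cantor} in the case of $\kappa$.

The representation defining $\Gamma(\gamma)$ has no eigenvectors. By Theorem \ref{thm:average}, every faithful normal state on $\Gamma(\gamma)$ has injective centralizer. By Lemma \ref{lem:noninj}, this fails for $\Gamma_0(\gamma)$.

For the second pair, which is that of \cite{sh:full}, apply Proposition \ref{prop:criterion} to $\gamma$, $\kappa$ and the set $X$ of Lemma \ref{lem:cantor}.
\end{proof}

\end{document}
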